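\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SWF}{SWF}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{\Large\textsc{Optimal Defaults, Information Rents\\ and the Regulation of Complex Contracts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
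\maketitle

\begin{abstract}
Contract law gives two parties a default and a set of enforceable terms and lets them bargain, although implementation theory says that a game of reports would do better. We give a mechanism design foundation for this practice, which Hitzig and Niswonger call \emph{default delegation}. A contract has $n$ independent clauses. On each clause the parties share a signal that is noise with probability $\eps$, and one of them knows the truth. The regulator is unsure how this expertise is divided. Under any clause-by-clause limits on enforcement, no mechanism, in any equilibrium, improves on a fixed default by more than $O(1/\eps^2)$, however large $n$ is. This order is exact. When the regulator may choose any enforceable set and any mechanism, we find the optimal welfare per clause as $\eps\sqrt n\to\infty$, and show that one default and one additive cap attain it. The same argument gives a foundation for noncontingent contracts in the hold-up problem.

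\medskip
\noindent\textbf{JEL:} D82, D86, D63, K12
\end{abstract}

\section{Introduction}

An employment contract settles many things at once: hours, scheduling, insurance, leave, safety, notice. The law governs these terms with two simple tools. It says what happens if the parties do not agree otherwise, and it refuses to enforce certain agreements \citep{ayresgertner}. It rarely asks the parties to report their circumstances and then tailors their rights to what they say.

Theory suggests that it should. If the parties know each other's preferences, a game of reports can make their outside options depend on the state, even when they are free to renegotiate afterward \citep{maskinmoore,segalwhinston}. The same observation underlies the critique of incomplete contracts by \citet{maskintirole}.

\citet{hn} model the law's two tools as \emph{default delegation}, chosen by a regulator who cares about efficiency, equity and externalities. They ask when these tools do as well as an arbitrary mechanism. Their foundation covers two states, and they show that it generally fails with more. For richer state spaces they take default delegation as a constraint. The constraint is costly: in their own application, letting the worker pick from a menu of defaults can remove all inequity, while no single default can (Example~\ref{ex} below).

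This paper shows that the advantage of general mechanisms disappears when contracts have many clauses and the parties' information is slightly asymmetric. On each of $n$ clauses the parties share a signal of the state, which is noise with probability $\eps$. One party, the \emph{insider} on that clause, sees the state itself. The regulator has a smooth prior over the share of clauses on which the worker is the insider. The asymmetry is resolved before the parties bargain, so it has no effect on a fixed default. It matters only if the regulator asks for reports.

Our first result, Theorem~\ref{thm:fixed}, fixes any clause-by-clause limits on enforcement. No mechanism then raises welfare above that of the best default by more than a constant times $1/\eps^2$. The bound does not depend on $n$, whereas under common knowledge the gain can be proportional to $n$. It holds for any distribution of each clause's state, any bargaining weights, and any weights on equity and externalities. It also holds when the regulator picks the equilibrium. Its order is exact (Proposition~\ref{prop:tight}), so the critical amount of noise is $n^{-1/2}$.

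The reason is that information rents do not diversify. To improve on a default, a mechanism must let the outside option on a clause respond to that clause's state. The insider then earns a rent of order $\eps$. Doing this on $N$ clauses removes variance of order $N$ from the division of surplus. It also moves an amount of order $\eps N$ toward whichever party is more often the insider, which adds variance of order $\eps^2N^2$. One might hope to find out who is better informed and charge that party for the advantage, or to cancel the rents by linking clauses. Proposition~\ref{prop:rent} shows that no such scheme escapes the trade-off. It makes no reference to the regulator's objective, and it applies to investment incentives as well (Corollary~\ref{cor:holdup}).

Our second result, Theorem~\ref{thm:main}, solves the regulator's whole problem for large contracts. The regulator may choose any enforceable set, including one that links the clauses, and any mechanism. Optimal welfare per clause converges to the value of a one-clause program. That value is attained by default delegation with a single default term and a single immutable rule, a cap on the sum of scores assigned to the clauses. We solve the program in closed form for the platform work application of \citet{hn}.

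Section~\ref{sec:model} sets out the model. Section~\ref{sec:impl} compares mechanisms with defaults, Section~\ref{sec:second} derives the optimal policy, and Section~\ref{sec:disc} discusses the assumptions. Proofs are in the appendices.

\paragraph{Related literature.} Our framework is that of \citet{hn}, with many clauses in place of one. It builds on \citet{maskinmoore}, who characterize implementation with renegotiation under common knowledge. As in their work, efficient bargaining with transferable utility turns any game of reports into a zero-sum game.

Earlier foundations for simple contracts with renegotiation rest on particular payoff structures. Contracts have little or no value in the environments of \citet{segal} and \citet{hartmoore}, where the one good worth trading is hidden among many others, and under the cooperative investments of \citet{chehausch}. A well-chosen default achieves the first best in \citet{chung}, \citet{adr} and \citet{edlin}. \citet{segalwhinston} give conditions under which noncontingent contracts are optimal in hold-up and risk-sharing models. We take from Segal the idea that complexity can defeat mechanisms. In our model, however, complexity alone does not: under common knowledge, mechanisms may achieve the first best for every $n$ while defaults fall short. And the choice of default continues to matter in the limit.

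The idea of perturbing common knowledge to answer Maskin and Tirole is due to \citet{afhkt}. They show that the Moore--Repullo mechanism is fragile, and that any mechanism implementing a non-monotonic rule acquires an undesirable equilibrium under some small perturbation. \citet{chen} respond with dynamic mechanisms that are robust to small private-value perturbations. Our bounds apply to the best equilibrium of every mechanism, including mechanisms designed for the perturbation, and they extend to private values (Appendix~\ref{app:private}). In exchange, we rely on renegotiation and on the absence of fines paid to outsiders. \citet{reiche} studies foundations in which renegotiation itself takes place under asymmetric information.

The choice of an enforceable set is a delegation problem \citep{holmstrom,alonso,kleiner}. It is known that quotas and budgets across many decisions can stand in for transfers \citep{jacksonsonnenschein,matsushima,frankel,ball}, and our cap uses this idea. Equity requires a finer approximation than efficiency does, because we must control fluctuations of order $\sqrt n$ in the surplus as well as its mean.

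The proof of Proposition~\ref{prop:rent} uses three familiar tools: the positive value of information in zero-sum games \citep[see][]{peski}, the Margulis--Russo derivative formula, and the integration by parts behind the van Trees inequality \citep{gilllevit}.

\section{Model}\label{sec:model}

A worker ($w$) and a firm ($f$) contract under rules set by a regulator. The regulator cannot verify their preferences, and it neither pays nor collects money.

\paragraph{Contracts.} A contract consists of terms $q=(q_1,\dots,q_n)\in X^n$ and a transfer $c\in\R$ from the firm to the worker. The set $X\subset\R^p$ is compact and convex.

\paragraph{Preferences.} Clause $i$ has a state $\theta_i$ in a compact metric space $\Theta$. The states are independent, with laws $\mu_i$. We write $z$ for a generic element of $\Theta$. Payoffs are
\[
U_w=\sum_i u_w(q_i;\theta_i)+c,\qquad U_f=\sum_i u_f(q_i;\theta_i)-c,
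\]
where, for $x\in X$ and $j\in\{w,f\}$,
\begin{equation}\label{eq:pref}
u_j(x;z)=a_j(z)\cdot x+k_j(x)+y_j(z)
\end{equation}
with $a_j,k_j,y_j$ continuous. This form covers quadratic preferences. It also covers arbitrary preferences over finitely many alternatives, with $X$ the set of lotteries. We drop the subscript for sums over the two parties, so $u=u_w+u_f$, $a=a_w+a_f$, and so on. Let
\[
M=\max_{j,x,z,z'}|u_j(x;z)-u_j(x;z')|.
\]
The regulator maximizes the expectation of the social welfare function of \citet{hn},
\[
\SWF=U_w+U_f-\beta(U_w-U_f)^2+\gamma\sum_i r(q_i;\theta_i).
\]
Here $\beta,\gamma\ge0$, and the externality $r$ is continuous. We call $\E(U_w-U_f)^2$ the \emph{inequity} of a policy.

\paragraph{Information.} Each clause has a signal $s_i$, drawn from $\kappa(\cdot\mid\theta_i)$, and an insider $\omega_i\in\{w,f\}$. Both parties observe all the signals and $\omega=(\omega_1,\dots,\omega_n)$. The insider on clause $i$ also observes $\theta_i$. The pairs $(\theta_i,s_i)$ are independent across clauses. Given a number $\lambda\in[0,1]$, the $\omega_i$ are independent and equal $w$ with probability $\lambda$. The pair $(\lambda,\omega)$ is independent of the states and signals. The regulator knows this joint distribution and observes none of the realizations.

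\begin{assumption}\label{as:noise}
There are $\eps\in(0,1]$ and a probability measure $\nu$ such that $\kappa(\cdot\mid z)\ge\eps\,\nu(\cdot)$ for all $z$.
\end{assumption}

For example, the signal may equal the state with probability $1-\eps$ and be an unrelated draw otherwise. Or it may be blank with probability $\eps$ and exact otherwise, which we call \emph{erasure}. With finitely many states and signals, every $\kappa$ with full support satisfies the assumption for some $\eps$.

\begin{assumption}\label{as:lambda}
The share $\lambda$ has a continuously differentiable density $\pi$ with $\pi(0)=\pi(1)=0$ and finite Fisher information $I=\int_{\{\pi>0\}}(\pi')^2/\pi$.
\end{assumption}

For instance, the $\operatorname{Beta}(3,3)$ density has $I=40$. The support of $\pi$ may be an arbitrarily short interval. Both assumptions are maintained unless we say otherwise.

\paragraph{Bargaining.} By the time the parties bargain, $\theta$ is common knowledge between them. They Nash bargain over $\Q\times\R$, where $\Q\subseteq X^n$ is the set of enforceable terms. The disagreement point is $(d,c_d)\in X^n\times\R$, and the worker's weight is $\delta\in[0,1]$. They therefore choose terms that attain
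\[
S(\theta)=\max_{q\in\Q}\sum_i u(q_i;\theta_i).
\]
With $v=(1-\delta)u_w-\delta u_f$, their payoffs are
\begin{equation}\label{eq:payoffs}
U_w=\delta S+\Pi,\qquad U_f=(1-\delta)S-\Pi,\qquad\text{where }\ \Pi=\sum_i v(d_i;\theta_i)+c_d .
\end{equation}

\paragraph{The regulator's problem.} A \emph{policy} consists of a nonempty compact set $\Q$ and a \emph{mechanism}. The mechanism gives each party a standard Borel message space and maps each pair of messages, measurably and possibly at random, to a disagreement point. Its transfers are bounded, by a bound that the regulator chooses freely. The regulator also selects a Bayes--Nash equilibrium and the way ties among surplus-maximizing terms are broken, and we count these choices as part of the policy. A message can be a complete plan for a multistage procedure, so our upper bounds cover dynamic mechanisms and equilibrium refinements.

A policy is \emph{default delegation} if the disagreement point is fixed, so that no messages are needed. Its welfare does not depend on $\kappa$ or $\pi$.

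\paragraph{Timing.} The regulator announces a policy. The parties receive their information and send messages, which determine the disagreement point. They then learn $\theta$ and bargain.

\paragraph{Discussion of defaults.} As in the general model of \citet{hn}, bargaining ends in $\Q$ and the default need not belong to $\Q$. This describes a regulator who can attach a deadweight cost, such as delay, to falling back on the default. A large enough fixed cost makes agreement worthwhile, is never paid, and only shifts $c_d$ in \eqref{eq:payoffs}. In their application, Hitzig and Niswonger instead require $d\in\Q$. Our upper bounds continue to hold under that requirement, and we say when our defaults meet it.

\section{Implementation Analysis}\label{sec:impl}

This section fixes the enforceable set and asks what messages add to a default. Under common knowledge they can add a great deal.

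\begin{example}[Platform work]\label{ex}
Take the specification of \citet{hn} on each clause: $X=\Theta=[0,1]$, the state is uniform, and
\[
u_w(x;z)=-(x-z)^2,\qquad u_f(x;z)=R-x^2,\qquad r(x;z)=x.
\]
Let $\delta=\gamma=0$ and $\Q=X^n$. The parties agree on $q_i=\theta_i/2$, and
\[
U_w-U_f=\sum_i\Big[\tfrac12\theta_i^2-R-2(d_i-\theta_i)^2\Big]+2c_d.
\]
The best default has $d_i=3/8$ and leaves inequity $n/80$. Now suppose the states are common knowledge, and let the worker name any $d$ in return for $c_d=\sum_i(R/2-d_i^2/3)$. She names $d_i=3\theta_i/4$, and $U_w=U_f$ in every state. This is the first best.
\end{example}

\subsection{Information rents}

Under a default $d$, the function $\E[\Pi\mid\theta_i]$ equals $v(d_i;\theta_i)$ plus a constant. The next result says that a mechanism can depart from this form only by making the worker's payoff depend on $\lambda$.

\begin{proposition}\label{prop:rent}
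Take any policy, and let $\rho$ be the standard deviation of $\E[U_w\mid\lambda]$. There are terms $d_i\in X$ and constants $b_i$ such that
\begin{equation}\label{eq:rent}
\sum_{i=1}^n\E\Big|\,\E[\Pi\mid\theta_i]-v(d_i;\theta_i)-b_i\Big|\ \le\ \frac{\sqrt I}{\eps}\,\rho .
\end{equation}
Each $d_i$ lies in the closed convex hull of the terms that the mechanism can name for clause $i$.
\end{proposition}

The default $d_i$ is found inside the mechanism. It is the average term that the mechanism would name if each party behaved as the outsider on clause $i$ and responded to pure noise. An insider can always imitate an outsider. As a result, the distance between the mechanism and this default is at most $1/\eps$ times the value of being the insider on clause $i$. Summed over clauses, these values equal the slope of the worker's expected payoff in $\lambda$. A large average slope forces a large standard deviation.

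\subsection{Mechanisms with equity concerns}

We say that enforcement is \emph{clause by clause} if $\Q=\Q_1\times\dots\times\Q_n$. Examples include full freedom of contract and any system of minimums and maximums on individual terms.

\begin{theorem}\label{thm:fixed}
Take any policy with clause-by-clause enforcement. There is a default delegation policy with the same $\Q$ and the same final terms whose inequity is higher by at most $16M^2I/\eps^2$. Its expected welfare is therefore lower by at most
\[
\frac{16\,\beta M^2I}{\eps^2},
\]
for every $n$. If each $\Q_i$ is convex and the mechanism names only terms in $\Q$, the default lies in $\Q$.
\end{theorem}

In Example~\ref{ex}, the best default leaves inequity $n/80$ and a menu removes all of it under common knowledge. With noise $\eps$, no mechanism removes more than a fraction $O(1/(n\eps^2))$ of it. This comparison does not involve $\beta$, so it does not depend on how the weight on equity is scaled with the size of the contract.

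\subsection{Mechanisms with investment concerns}

Proposition~\ref{prop:rent} also applies to hold-up. Suppose that, before the states are drawn, each party $j$ privately chooses an investment $e_i^j$ in each clause, at total cost $\sum_i\psi_j(e_i^j)$. The state $\theta_i$ then has law $\mu(\cdot\mid e_i)$, where $e_i=(e_i^w,e_i^f)$. An investment may affect either party's preferences. Assume that likelihood ratios are bounded: for any two investment pairs, the law under one has a density with respect to the law under the other, and this density differs from $1$ by at most $K$.

\begin{corollary}\label{cor:holdup}
Suppose a policy with clause-by-clause enforcement has an equilibrium with pure investments $e$, in which $U_w$ has standard deviation $\sd(U_w)$. Then there is a default delegation policy with the same $\Q$ under which neither party can gain more than $K\sqrt I\,\sd(U_w)/\eps$ by any deviation from $e$.
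\end{corollary}

Under a default, $\sd(U_w)=O(\sqrt n)$. Investments sustained by any mechanism with risk of that order are thus sustained by a noncontingent contract, up to a gain from deviating of $O(1/(\eps\sqrt n))$ per clause. To sustain investments that every default misses by a fixed margin per clause, a mechanism must impose risk of order $\eps n$.

\subsection{Limitations of default delegation}

The bound in Theorem~\ref{thm:fixed} has the right order whenever messages are useful in the one-clause model.

\begin{proposition}\label{prop:tight}
Let the states be identically distributed, let $\Q=\Q_1^n$, and let the signals be erasures. Suppose that, with one clause and common knowledge, some mechanism with finitely many messages has lower inequity than every default. Then there are $c_0,\eps_0>0$ such that, for all $n$ and all $\eps\le\eps_0$, some policy with enforceable set $\Q$ beats every default delegation policy with that set by at least $c_0\beta\min\{n,1/\eps^2\}$.
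\end{proposition}

Example~\ref{ex} satisfies the hypothesis, with the menu restricted to a fine grid. Since the best default has inequity $O(n)$, the value of messages is of exact order $\beta\min\{n,1/\eps^2\}$. For $\beta>0$ and small $\eps$, it vanishes per clause if and only if $\eps\sqrt n\to\infty$.

\section{Second-Best Analysis: Optimal Regulation and Platform Work}\label{sec:second}

We now let the regulator choose any enforceable set together with any mechanism.

\subsection{Set up}

Write $W=u+\gamma r$ for efficiency plus the externality on one clause.

\begin{assumption}\label{as:reg}
The states have a common law $\mu$. Under $\mu$, the vector $a(z)$ has a density on $\R^p$ and convex support. The function $k$ is continuously differentiable on a neighborhood of $X$, and $W(\cdot\,;z)$ is concave.
\end{assumption}

\paragraph{The regulator's program.} Let $\F$ be the set of convex functions $\Phi:\R^p\to\R$ whose subgradients all lie in $X$. For $\Phi\in\F$, $d\in X$ and $z\sim\mu$, define
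\begin{equation}\label{eq:program}
J(\Phi,d)=\E\,W\big(\nabla\Phi(a(z));z\big)-\beta\Var\Big[(2\delta-1)\big(\Phi(a(z))+y(z)\big)+2v(d;z)\Big].
\end{equation}
The gradient exists almost surely because $a(z)$ has a density. Let $J^*$ be the maximum of $J$, which we show is attained.

To read \eqref{eq:program}, imagine a regulator with only one clause who could levy any nonlinear tax on the agreed term. The parties would choose $\nabla\Phi(a(z))$, and their surplus after tax would be $\Phi(a(z))+y(z)$, for some $\Phi\in\F$. The variance is the inequity that results when they bargain from the default $d$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:reg}:
\begin{itemize}
\item[(i)] Every policy has expected welfare at most $nJ^*+16\beta M^2I/\eps^2$.
\item[(ii)] Let $(\Phi,d)$ maximize $J$. There are default delegation policies with default terms $(d,\dots,d)$ and enforceable sets of the form
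\[
\Q^{(n)}=\Big\{q\in X^n:\ \sum_i t_n(q_i)\le0\Big\},\qquad t_n:X\to\R\cup\{+\infty\},
\]
whose expected welfare is at least $nJ^*-o(n)$. These policies do not depend on $\kappa$ or $\pi$.
\item[(iii)] If $\E\,u(d;z)<\E\,u(\nabla\Phi(a(z));z)$, then (ii) also holds with the default added to the enforceable set.
\end{itemize}
Hence, if $\eps=\eps_n$ and $\eps_n\sqrt n\to\infty$, optimal welfare per clause converges to $J^*$, and default delegation is asymptotically optimal among all policies.
\end{theorem}

The immutable rule scores each term and requires the contract to pass in total. Its shadow price does the work of the tax that the regulator cannot collect. The condition in (iii) says that the parties do better on average under the regulated terms than under the default. When it holds, no cost of disagreement is needed.

\subsection{Firm control}

Return to the preferences of Example~\ref{ex}, which satisfy Assumption~\ref{as:reg}. We allow equity and externality concerns together.

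\begin{proposition}\label{prop:firm}
Let $\delta=0$, $0<\beta\le5$ and $0\le\gamma\le1$, and put $\zeta=\sqrt{2\beta}$. Then $J$ is maximized by the default $d^*=(3+\gamma)/8$ and the terms
\[
\Phi'(2z)=\frac z2+\frac\gamma4-\frac32\left[z-\frac12-\frac{\sinh\big(\zeta(z-\frac12)\big)}{2\sinh(\zeta/2)}\right].
\]
The condition in Theorem~\ref{thm:main}(iii) holds.
\end{proposition}

The first two terms give first-best quality. The last has mean zero. It raises quality in low states and lowers it in high states, so a concern for equity compresses benefits without changing their average. The default is the value $3/8$ found by \citet{hn} when $\gamma=0$, and it rises with the externality. Throughout this range it does not depend on $\beta$.

\subsection{Equal bargaining}

When $\delta=\frac12$, the function $\Phi$ drops out of the variance in \eqref{eq:program}, and the program splits in two.

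\begin{corollary}\label{cor:sep}
Let $\delta=\frac12$ and $\beta>0$. The optimal default minimizes $\Var[u_w(d;z)-u_f(d;z)]$, and so depends on neither $\beta$ nor $\gamma$. The optimal $\Phi$ does not depend on $\beta$. If $r$ does not depend on the state, the terms $\nabla\Phi(a(z))$ are first best.
\end{corollary}

This is the division of labor that \citet{hn} find within default delegation: the default serves equity, and the enforceable set deals with externalities. By Theorem~\ref{thm:main}, it also describes the optimum over all mechanisms in large contracts. For platform work with $\gamma\le1$, the default is $\frac12$ and the terms are $z/2+\gamma/4$. A floor of $(1+\gamma)/4$ on \emph{average} quality delivers these terms in the limit.

\section{Discussion}\label{sec:disc}

A fixed default gives neither party a reward for knowing more than the other. A procedure that tailors the default to the state does give such a reward. In a large contract these rewards add up, and a regulator who cannot predict who will collect them loses control over the division of surplus. This gives a reason for the law to rely on defaults and immutable rules even when it could run any procedure at no cost.

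Several assumptions limit the conclusion. The parties are risk neutral and pay no fines to outsiders, which makes the game of reports zero-sum. Messages must be sent before the last differences in information are resolved, and the insider knows what the outsider has seen. The clauses are independent. If they share a shock that both parties observe, Theorem~\ref{thm:fixed} applies conditional on that shock, and messages about the shock itself may remain useful. Finally, the constants are not small. The results concern large contracts, and Proposition~\ref{prop:tight} shows that they cannot be extended to small ones.

One assumption is not essential. In our model a party may be an outsider with respect to its own preferences, as when a platform knows more than a driver about accident risk. Appendix~\ref{app:private} shows that default delegation remains asymptotically optimal when each party knows its own preferences, provided both have uncertain preferences and some bargaining power.

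\appendix

\section{Proofs}

\subsection*{Proposition \ref{prop:rent}.}

Let $g(\omega)=\E[\Pi\mid\omega]$. Every $\omega$ has positive probability and is observed by both parties. Since $S$ does not depend on messages, \eqref{eq:payoffs} shows that at each $\omega$ the worker maximizes the expectation of $\Pi$ and the firm minimizes it. In Steps 1--3, fix a clause $i$ and the insiders $\omega_{-i}$ on the other clauses.

\emph{Step 1: plans.} A \emph{plan} for a party maps what it observes about the other clauses to a distribution over its messages. Let $\Gamma(\sigma,\tau;z)$ be the expectation of $\Pi$ when $\theta_i=z$, the worker follows plan $\sigma$, and the firm follows plan $\tau$. By independence, the joint law of the disagreement point and $\theta_{-i}$ under $(\sigma,\tau)$ does not depend on $z$. So \eqref{eq:pref} gives
\begin{equation}\label{eq:form}
\Gamma(\sigma,\tau;z)=v(\bar d;z)+b,
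\end{equation}
where $\bar d$ is the expected term named for clause $i$, and neither $\bar d$ nor $b$ depends on $z$. Again by \eqref{eq:pref}, an average of functions of the form \eqref{eq:form} has the same form, with the terms $\bar d$ averaged.

\emph{Step 2: imitation.} Consider equilibrium play when $(\theta_i,s_i)=(z,s)$. If $\omega_i=w$, the worker follows some plan $\hat\sigma_{z,s}$, and the firm follows a plan $\tau_s$ that does not depend on $z$. If $\omega_i=f$, the plans are $\sigma_s$ and $\hat\tau_{z,s}$. Put
\[
P^w(z,s)=\Gamma(\hat\sigma_{z,s},\tau_s;z),\qquad P^f(z,s)=\Gamma(\sigma_s,\hat\tau_{z,s};z).
\]
Draw $z$ from $\mu_i$, and then draw $s$ and $s'$ independently from $\kappa(\cdot\mid z)$. Almost surely,
\begin{equation}\label{eq:imitate}
P^w(z,s)\ \ge\ \Gamma(\sigma_{s'},\tau_s;z)\ \ge\ P^f(z,s').
\end{equation}
To see the first inequality, note that a worker who is the insider sees $(z,s)$. She can draw $s'$ herself and switch to $\sigma_{s'}$ exactly when the inequality fails. This would be profitable if it failed with positive probability. The second inequality follows in the same way, for a firm that is the insider, sees $(z,s')$ and draws $s$.

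\emph{Step 3: the rent bounds the distance to a default.} Define
\begin{gather*}
H(z)=\int P^w(z,s)\,\kappa(ds\mid z),\qquad L(z)=\int P^f(z,s')\,\kappa(ds'\mid z),\\
\ell(z)=\iint\Gamma(\sigma_{s'},\tau_s;z)\,\nu(ds)\,\nu(ds').
\end{gather*}
Because $\nu$ does not depend on $z$, the function $\ell$ has the form \eqref{eq:form}.

Take a $z$ at which \eqref{eq:imitate} holds for almost all $(s,s')$. By Assumption~\ref{as:noise}, it also holds for $\nu\otimes\nu$-almost all $(s,s')$. Integrating \eqref{eq:imitate} shows that $P^w(z,s)\ge L(z)$ for $\kappa(\cdot\mid z)$-almost all $s$, and that $\int P^w(z,s)\,\nu(ds)\ge\ell(z)$. Hence $H(z)\ge L(z)$, and
\begin{align*}
H(z)-L(z)&=\int\big[P^w(z,s)-L(z)\big]\,\kappa(ds\mid z)\\
&\ge\eps\int\big[P^w(z,s)-L(z)\big]\,\nu(ds)\ \ge\ \eps\big[\ell(z)-L(z)\big].
\end{align*}
Symmetrically, $H(z)-L(z)\ge\eps[H(z)-\ell(z)]$. So every number in $[L(z),H(z)]$ is within $[H(z)-L(z)]/\eps$ of $\ell(z)$. One such number is $\E[\Pi\mid\theta_i=z,\omega_{-i}]$, which is a weighted average of $H(z)$ and $L(z)$. Integrating over $z$,
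\begin{equation}\label{eq:oneclause}
\int\Big|\E[\Pi\mid\theta_i=z,\omega_{-i}]-\ell(z)\Big|\,\mu_i(dz)\ \le\ \frac{g(w,\omega_{-i})-g(f,\omega_{-i})}{\eps}.
\end{equation}

\emph{Step 4: adding the rents.} Average $\ell$ over $\omega_{-i}$, and write the result as $v(d_i;z)+b_i$. This $d_i$ is an average of terms named by the mechanism. Since $\omega_{-i}$ is independent of $\theta_i$, Jensen's inequality and \eqref{eq:oneclause} bound the left side of \eqref{eq:rent} by
\[
\frac1\eps\sum_i\E\big[g(w,\omega_{-i})-g(f,\omega_{-i})\big].
\]
Let $|\omega|$ be the number of clauses with $\omega_i=w$, and let
\[
m(\lambda)=\E[U_w\mid\lambda]=\delta\,\E S+\sum_\omega\lambda^{|\omega|}(1-\lambda)^{n-|\omega|}g(\omega).
\]
The product rule gives $m'(\lambda)=\sum_i\E[g(w,\omega_{-i})-g(f,\omega_{-i})\mid\lambda]$, so the bound equals $\E[m'(\lambda)]/\eps$. Finally, $\pi'=0$ at interior zeros of $\pi$. Integration by parts and the Cauchy--Schwarz inequality then give
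\[
\E[m'(\lambda)]=-\int_0^1(m-\E m)\,\pi'\,d\lambda\ \le\ \rho\sqrt I .\eqno\square
\]

\subsection*{Theorem \ref{thm:fixed}.}

We first bound inequity for an arbitrary enforceable set.

\begin{lemma}\label{lem}
Take any policy. Let $d_i$ be as in Proposition~\ref{prop:rent}, and put
\[
\phi_i(z)=\E\,S(z,\theta_{-i}),\qquad D_i=(2\delta-1)\phi_i(\theta_i)+2v(d_i;\theta_i).
\]
Then $\E(U_w-U_f)^2\ge\sum_i\Var D_i-16M^2I/\eps^2$.
\end{lemma}

\begin{proof}
Let $\Delta=U_w-U_f=2U_w-S=(2\delta-1)S+2\Pi$. Let $\xi_i=\E[\Pi\mid\theta_i]-v(d_i;\theta_i)-b_i$. Mean-zero functions of the independent variables $\lambda,\theta_1,\dots,\theta_n$ are mutually orthogonal, so Bessel's inequality gives
\[
\E\Delta^2\ \ge\ \Var\E[\Delta\mid\lambda]+\sum_i\Var\E[\Delta\mid\theta_i]=4\rho^2+\sum_i\Var(D_i+2\xi_i).
\]
As $z$ varies, $\phi_i(z)$ changes by at most $2M$ and $v(d_i;z)$ by at most $M$. Thus $|D_i-\E D_i|\le4M$, and
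\[
\Var(D_i+2\xi_i)\ge\Var D_i+4\Cov(D_i,\xi_i)\ge\Var D_i-16M\,\E|\xi_i|.
\]
By \eqref{eq:rent},
\[
\E\Delta^2-\sum_i\Var D_i\ \ge\ 4\rho^2-\frac{16M\sqrt I}{\eps}\,\rho\ \ge\ -\frac{16M^2I}{\eps^2}.\qedhere
\]
\end{proof}

If enforcement is clause by clause, $S$ equals $\sum_i\phi_i(\theta_i)$ plus a constant. Under the default $(d_1,\dots,d_n)$, the gap $U_w-U_f$ then equals $\sum_iD_i$ plus a constant. Choose $c_d$ to make its mean zero, so that inequity is $\sum_i\Var D_i$. The surplus-maximizing terms do not depend on the disagreement point, so we can keep the original distribution of $q$ given $\theta$. Efficiency and the externality are unchanged, and Lemma~\ref{lem} gives the bounds. The last claim follows from the last sentence of Proposition~\ref{prop:rent}. \qed

\subsection*{Corollary \ref{cor:holdup}.}

Apply Proposition~\ref{prop:rent} with $\mu_i=\mu(\cdot\mid e_i)$, and define $\phi_i$ and $\xi_i$ as in Lemma~\ref{lem} and its proof. Let $G_i=\delta\phi_i+v(d_i;\cdot)$. Under the default $d$, the worker's payoff is $\sum_iG_i(\theta_i)$ plus a constant.

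In the original policy, suppose she changes only her investment in clause $i$ and keeps her message strategy. Let $\mu_i'$ be the new law of $\theta_i$ and $\psi$ the change in her cost. The law of everything else given $\theta_i$ is unchanged. The deviation is unprofitable, so
\[
\int(G_i+\xi_i)\,d(\mu_i'-\mu_i)-\psi\le0.
\]
Under the default, the same change therefore gains $\int G_i\,d(\mu_i'-\mu_i)-\psi\le K\,\E|\xi_i|$. Gains under the default add across clauses. So any deviation gains at most $K\sum_i\E|\xi_i|\le K\sqrt I\rho/\eps$, and $\rho\le\sd(U_w)$. The argument for the firm uses $(1-\delta)\phi_i-v(d_i;\cdot)$ and $-\xi_i$. \qed

\subsection*{Proposition \ref{prop:tight}.}

Let $V_0$ be the least inequity of a default with one clause. Every default with $n$ clauses has inequity at least $nV_0$. By hypothesis, the finite mechanism has $\Var(U_w-U_f)\le V_0-2\eta$ under common knowledge, for some $\eta>0$.

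Run this mechanism separately on $N\le n$ clauses, add up the transfers, and use the best default on the other clauses. On a clause with an exact signal, let the parties play the given equilibrium. On an erased clause, let them play an equilibrium of the one-clause game in which only the insider sees the state. One exists because messages are finite and only one party has private information \citep{milgromweber}. Payoffs are additive and clauses are independent given $\omega$, so this is an equilibrium of the whole game.

Given $\lambda$, the clauses' contributions to $U_w-U_f$ are independent and uniformly bounded. On each of the $N$ clauses, the contribution has its common-knowledge law with probability $1-\eps$. Its conditional mean and variance are therefore within $O(\eps)$ of their common-knowledge values. By the law of total variance, there is a constant $C>0$, independent of $n$, $N$ and $\eps$, such that
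\[
\Var(U_w-U_f)\le nV_0-2\eta N+C\eps N+C\eps^2N^2 .
\]
A constant transfer makes the mean of $U_w-U_f$ zero. Choose $\eps_0$ with $C\eps_0\le\eta$ and $2C\eps_0^2\le\eta$, and let $N=\min\{n,\lfloor\eta/(2C\eps^2)\rfloor\}$. Inequity is then at most $nV_0-\eta N/2$. The same final terms are available as under any default, which proves the claim. \qed

\subsection*{Theorem \ref{thm:main}.}

We use a standard fact. If finite convex functions on $\R^p$ converge pointwise, their subgradients converge to the gradient of the limit wherever that gradient exists \citep[Theorem 24.5]{rockafellar}. Since $a(z)$ has a density, $J$ is continuous under locally uniform convergence of $\Phi$ and convergence of $d$.

A convex $\Phi$ belongs to $\F$ if and only if
\begin{equation}\label{eq:lip}
\Phi(\alpha+h)-\Phi(\alpha)\le\max_{x\in X}h\cdot x\quad\text{for all }\alpha,h\in\R^p.
\end{equation}
By the Arzel\`a--Ascoli theorem, $\{\Phi\in\F:\Phi(0)=0\}$ is compact. Adding a constant to $\Phi$ does not change $J$, so $J^*$ is attained.

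\paragraph{Part (i).} Take any policy and define
\[
\Phi_i(\alpha)=\E\max_{q\in\Q}\Big[\alpha\cdot q_i+k(q_i)+\sum_{l\ne i}u(q_l;\theta_l)\Big].
\]
This function is convex and satisfies \eqref{eq:lip}, so $\Phi_i\in\F$. Also $\phi_i(z)=\Phi_i(a(z))+y(z)$.

Let $q$ be the agreed terms and $x_i(z)=\E[q_i\mid\theta_i=z]$. The terms $q$ attain the maximum above at $\alpha=a(\theta_i)$ and are feasible at every other $\alpha$. Taking expectations given $\theta_i=z$,
\[
\Phi_i(\alpha)\ge\Phi_i(a(z))+(\alpha-a(z))\cdot x_i(z)\quad\text{for all }\alpha .
\]
Hence $x_i(z)=\nabla\Phi_i(a(z))$ almost surely. By concavity, $\E\,W(q_i;\theta_i)\le\E\,W(\nabla\Phi_i(a(z));z)$. Together with Lemma~\ref{lem}, this gives
\[
\E\SWF\le\sum_iJ(\Phi_i,d_i)+\frac{16\beta M^2I}{\eps^2}\le nJ^*+\frac{16\beta M^2I}{\eps^2}.
\]

\paragraph{Part (ii).} Convolving $\Phi$ with a smooth, compactly supported probability density gives a smooth member of $\F$ with a Lipschitz gradient. As the density concentrates at zero, the value of $J$ converges to $J^*$. By a diagonal argument, it is enough to fix a smooth $\Phi\in\F$ with a $\Lambda$-Lipschitz gradient and attain welfare $nJ(\Phi,d)-o(n)$. Below, $C$ denotes constants that do not depend on $n$, and $\alpha_i=a(\theta_i)$.

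\emph{Step 1: the cap.} Let $\Phi^*$ be the convex conjugate of $\Phi$. Define
\[
t(x)=\Phi^*(x)+k(x)-t_0,\qquad T(\alpha)=t(\nabla\Phi(\alpha)),
\]
with $t_0$ chosen so that $\E\,T(a(z))=0$. Since $\Phi^*(\nabla\Phi(\alpha))=\alpha\cdot\nabla\Phi(\alpha)-\Phi(\alpha)$, the function $T$ is continuously differentiable on $\R^p$. Let $\Q=\{q\in X^n:\sum_it(q_i)\le0\}$. This set is compact because $t$ is lower semicontinuous, and nonempty because $T\le0$ somewhere.

Let $F(x,\alpha)=\Phi(\alpha)+\Phi^*(x)-\alpha\cdot x$. The bound $\Phi(\alpha+h)\le\Phi(\alpha)+h\cdot\nabla\Phi(\alpha)+\Lambda|h|^2/2$ implies
\begin{equation}\label{eq:fenchel}
F(x,\alpha)\ge\frac{|x-\nabla\Phi(\alpha)|^2}{2\Lambda},\qquad F(\nabla\Phi(\alpha'),\alpha)\le\frac\Lambda2|\alpha'-\alpha|^2 .
\end{equation}
With $\phi(z)=\Phi(a(z))+y(z)+t_0$, we have $u(x;z)=\phi(z)-F(x,a(z))+t(x)$ wherever $t$ is finite. Therefore
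\begin{equation}\label{eq:Z}
Z:=\sum_i\phi(\theta_i)-S(\theta)=\min_{q\in\Q}\Big[\sum_iF(q_i,\alpha_i)-\sum_it(q_i)\Big],
\end{equation}
and the agreed terms attain the minimum. It follows that $Z\ge0$. Also $Z\le Cn$, since $\phi$ and $u$ are bounded.

\emph{Step 2: $\E Z^2$ is bounded.} Let $B=\E|\nabla T(a(z))|^2$. If $B=0$, then $\nabla T$ vanishes on the support of $a(z)$. That support is convex, so $T$ is constant on it, and the constant is zero. Taking $q_i=\nabla\Phi(\alpha_i)$ in \eqref{eq:Z} gives $Z=0$.

Suppose $B>0$. For $h\in\R$, let
\[
\Psi(h)=\sum_iT\big(\alpha_i+h\nabla T(\alpha_i)\big).
\]
By uniform continuity on compact sets, there is $h_0>0$, independent of $n$ and of the realized states, such that $\Psi'(h)\ge\sum_i|\nabla T(\alpha_i)|^2-nB/4$ for $|h|\le h_0$. Consider the event
\[
\sum_i|\nabla T(\alpha_i)|^2\ge\tfrac34nB,\qquad|\Psi(0)|\le\tfrac12nBh_0 .
\]
By Hoeffding's inequality, it fails with probability exponentially small in $n$. On this event $\Psi'\ge nB/2$ on $[-h_0,h_0]$, so $\Psi(h)=0$ for some $h$ with $|h|\le2|\Psi(0)|/(nB)$. The terms $q_i=\nabla\Phi(\alpha_i+h\nabla T(\alpha_i))$ then meet the cap with equality. By \eqref{eq:fenchel} and \eqref{eq:Z},
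\begin{equation}\label{eq:Zbound}
Z\le Cnh^2\le C\,\Psi(0)^2/n .
\end{equation}
Now $\Psi(0)$ is a sum of $n$ bounded, independent, mean-zero variables, so $\E\Psi(0)^4\le Cn^2$. Using $Z\le Cn$ off the event, we get $\E Z^2\le C$.

\emph{Step 3: welfare.} By \eqref{eq:fenchel} and \eqref{eq:Z}, the agreed terms satisfy $\sum_i|q_i-\nabla\Phi(\alpha_i)|^2\le2\Lambda Z$. Since $W$ is bounded and uniformly continuous,
\[
\sum_i\E\,W(q_i;\theta_i)=n\,\E\,W\big(\nabla\Phi(a(z));z\big)+o(n).
\]
Let $D(z)=(2\delta-1)\phi(z)+2v(d;z)$. Under the default $(d,\dots,d)$,
\[
U_w-U_f=\sum_iD(\theta_i)-(2\delta-1)Z+2c_d .
\]
Choose $c_d$ to make the mean zero. By Step 2, inequity is $n\Var D(z)+O(\sqrt n)$. Expected welfare is thus $nJ(\Phi,d)+o(n)$.

\paragraph{Part (iii).} The strict inequality survives smoothing by a sufficiently concentrated density. For the smoothed $\Phi$, we have $\E\phi(z)=\E\,u(\nabla\Phi(a(z));z)$. So $\E\phi(z)-\E\,u(d;z)=3\eta$ for some $\eta>0$. By Hoeffding's inequality and \eqref{eq:Zbound}, outside an event of exponentially small probability,
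\[
\sum_i\big[\phi(\theta_i)-u(d;\theta_i)\big]\ge2\eta n\quad\text{and}\quad Z\le\eta n.
\]
Then $S>\sum_iu(d;\theta_i)$, and adding the default to $\Q$ changes nothing. On the exceptional event, $|\SWF|\le Cn^2$ under either enforceable set. Expected welfare therefore changes by $o(1)$. \qed

\subsection*{Proposition \ref{prop:firm}.}

Here $a(z)=2z$ and $y(z)=R-z^2$. As $\Phi$ ranges over $\F$, the function $x(z)=\Phi'(2z)$ ranges over the nondecreasing functions from $[0,1]$ to $[0,1]$, up to null sets. Put
\[
h(z)=x(z)-\frac z2-\frac\gamma4,\qquad b=4d-\frac{3+\gamma}2 .
\]
Let $D$ be the expression inside the variance in \eqref{eq:program}, less its mean. Then
\begin{equation}\label{eq:ode}
D'=-2x-2z+4d=-2h-3\big(z-\tfrac12\big)+b,\qquad\int_0^1D=0 .
\end{equation}
Maximizing $J$ amounts to minimizing $\int_0^1(2h^2+\beta D^2)$, which is convex in $(h,b)$.

Let $h^*$ correspond to the terms in the proposition, and note that $d^*$ corresponds to $b=0$. Direct calculation gives
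\[
h^*(0)=h^*(1)=0,\qquad\int_0^1h^*=0,\qquad(h^*)''=\beta\big(2h^*+3(z-\tfrac12)\big).
\]
So $D^*=-(h^*)'/\beta$ solves \eqref{eq:ode} for $(h^*,0)$. Integrating by parts, the derivative of the objective toward any other $(h,b)$ is
\begin{align*}
4\int h^*(h-h^*)+2\beta\int D^*(D-D^*)&=4\int h^*(h-h^*)+2\int h^*\big(b-2(h-h^*)\big)\\
&=2b\int h^*=0 .
\end{align*}
Thus $(h^*,0)$ is optimal provided it is feasible.

The ratio $(\zeta/2)/\sinh(\zeta/2)$ decreases in $\zeta$ and exceeds $0.67$ at $\beta=5$. Hence
\[
(h^*)'\ge-\frac32\Big[1-\frac{\zeta/2}{\sinh(\zeta/2)}\Big]>-\frac12 .
\]
The proposed terms therefore increase from $\gamma/4$ to $\frac12+\gamma/4$, and they are feasible.

For the last claim, $h^*$ is odd about $\frac12$, and it is nonpositive on $[\frac12,1]$ because $\sinh$ is convex on $[0,\infty)$. With the bound on its slope, this gives $|h^*(z)|<|z-\frac12|/2$ for $z\ne\frac12$. So $\int(h^*)^2<1/48$. Since $u(x;z)=R-z^2/2-2(x-z/2)^2$,
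\[
\E\,u(\Phi'(2z);z)-\E\,u(d^*;z)=2\Big[\frac{(1+\gamma)^2}{64}+\frac1{48}-\frac{\gamma^2}{16}-\int(h^*)^2\Big],
\]
which is positive for $0\le\gamma\le1$. \qed

\subsection*{Corollary \ref{cor:sep}.}

When $\delta=\frac12$, the first term of \eqref{eq:program} involves only $\Phi$, and the second is $-\beta\Var[u_w(d;z)-u_f(d;z)]$. If $r$ does not depend on the state, the function $\Phi(\alpha)=\max_{x\in X}[\alpha\cdot x+k(x)+\gamma r(x)]$ belongs to $\F$. Its gradient at $a(z)$ maximizes $W(\cdot\,;z)$. \qed

\section{Extension: Private Values}\label{app:private}

Let $\Theta=A_w\times A_f$, where $A_w,A_f\subset\R^p$ are compact and convex with nonempty interiors. For $z=(z_w,z_f)$, let $a_j(z)=z_j$, and let $y_j$ depend only on $z_j$. The states are independent draws from a positive density on $\Theta$.

We replace the signals of Section~\ref{sec:model} as follows. Each party sees its own component on every clause, and the insider sees both components. Independently across clauses, the outsider also sees both with probability $1-\eps$, and is \emph{uninformed} otherwise. Both parties know on which clauses the outsider is uninformed. Assumption~\ref{as:lambda} is unchanged.

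\begin{proposition}\label{prop:private}
Let $0<\delta<1$. For every $\eta>0$ there is $C_\eta$, independent of $n$ and $\eps$, such that Theorem~\ref{thm:fixed} and, under Assumption~\ref{as:reg}, Theorem~\ref{thm:main}(i) hold with $\eta n+C_\eta I/\eps^2$ in place of $16M^2I/\eps^2$, for a default in $X^n$. In particular, default delegation remains asymptotically optimal when $\eps_n\sqrt n\to\infty$.
\end{proposition}

\begin{proof}
Fix $i$ and $\omega_{-i}$. Subtract from $\Pi$ the quantity $(1-\delta)y_w(\theta_i)-\delta y_f(\theta_i)$, which does not depend on messages. Then $\Gamma(\sigma,\tau;z)$ is an affine function, with slope in $X$, of
\[
\chi(z)=(1-\delta)z_w-\delta z_f .
\]
Write it as $\Gamma(\sigma,\tau;\chi)$, defined for all $\chi\in\R^p$. Let $Y=(1-\delta)A_w-\delta A_f$.

Let $\sigma_{z_w}$ and $\tau_{z_f}$ be the plans of an uninformed worker and an uninformed firm. Let $H(z)$ be the expected value of $\Pi$ given $\theta_i=z$ when the firm is uninformed, and $L(z)$ its expected value when the worker is uninformed. The imitation argument for \eqref{eq:imitate} shows that, for almost all $z$, any situation in which the worker sees $z$ gives her at least as much as any situation in which the firm sees $z$. So the expected value when both see $z$ lies in $[L(z),H(z)]$ and does not depend on who is the insider. It follows that
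\begin{equation}\label{eq:pvrent}
g(w,\omega_{-i})-g(f,\omega_{-i})=\eps\,\E[H-L].
\end{equation}

Taking essential bounds with respect to Lebesgue measure, define
\begin{gather*}
\hat H(\chi;z_f)=\esssup_{z_w}\Gamma(\sigma_{z_w},\tau_{z_f};\chi),\qquad
\hat L(\chi;z_w)=\essinf_{z_f}\Gamma(\sigma_{z_w},\tau_{z_f};\chi),\\
G(\chi)=\essinf_{z_f}\hat H(\chi;z_f).
\end{gather*}
As functions of $\chi$, all three satisfy \eqref{eq:lip}, $\hat H$ is convex, and $\hat L$ is concave. For each fixed $\chi$, we have $\hat L\le G\le\hat H$ for almost all $z$. By continuity, this holds for all $\chi$ at once. Imitation supplies the outer inequalities in
\begin{equation}\label{eq:chain}
L(z)\le\hat L(\chi(z);z_w)\le G(\chi(z))\le\hat H(\chi(z);z_f)\le H(z)\quad\text{almost surely}.
\end{equation}

Let $\operatorname{dist}(G)$ be the uniform distance on $Y$ from $G$ to the affine functions with slope in $X$. We claim that $\operatorname{dist}(G)\to0$ along any sequence of triples $(\hat L,G,\hat H)$ with the properties above for which $\E[\hat H-\hat L]\to0$. Subtract a constant from each triple so that $G(0)=0$. Any subsequence has a further subsequence along which $G$ converges locally uniformly to some $G_\infty$, and $\hat H-\hat L\to0$ for almost all $z$.

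The functions share a Lipschitz constant. So for almost all $z_f$, the convex functions $\hat H(\cdot\,;z_f)$ converge to $G_\infty$ on $(1-\delta)A_w-\delta z_f$. Hence $G_\infty$ is convex on that set, and by continuity this is true for every $z_f\in A_f$. In the same way, $G_\infty$ is concave on $(1-\delta)z_w-\delta A_f$ for every $z_w\in A_w$. Each interior point of $Y$ equals $\chi(z)$ for some interior point $z$ of $\Theta$. Because $0<\delta<1$, both sets are then neighborhoods of that point. Thus $G_\infty$ is locally affine on the interior of $Y$, and so affine on $Y$. Its slope is in $X$ by \eqref{eq:lip}. This proves the claim.

By \eqref{eq:lip}, $\operatorname{dist}(G)$ is also uniformly bounded. So for each $\eta'>0$ there is a $C$ with $\operatorname{dist}(G)\le\eta'+C\,\E[H-L]$. By \eqref{eq:pvrent} and \eqref{eq:chain}, inequality \eqref{eq:oneclause} holds for some $\ell$ of the form \eqref{eq:form}, with right side
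\[
\eta'+(1+C)\,\frac{g(w,\omega_{-i})-g(f,\omega_{-i})}{\eps}.
\]
Step 4 of the proof of Proposition~\ref{prop:rent} now gives \eqref{eq:rent} with right side $\eta'n+(1+C)\sqrt I\rho/\eps$. Lemma~\ref{lem} follows with error $16M\eta'n+16M^2(1+C)^2I/\eps^2$. Take $\eta'=\eta/(16M+1)$. The rest of the proofs of the two theorems do not use the information structure.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aghion et~al.(1994)]{adr} Aghion, P., M. Dewatripont and P. Rey (1994). Renegotiation design with unverifiable information. \emph{Econometrica} 62.

\bibitem[Aghion et~al.(2012)]{afhkt} Aghion, P., D. Fudenberg, R. Holden, T. Kunimoto and O. Tercieux (2012). Subgame-perfect implementation under information perturbations. \emph{Quarterly Journal of Economics} 127.

\bibitem[Alonso and Matouschek(2008)]{alonso} Alonso, R. and N. Matouschek (2008). Optimal delegation. \emph{Review of Economic Studies} 75.

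\bibitem[Ayres and Gertner(1989)]{ayresgertner} Ayres, I. and R. Gertner (1989). Filling gaps in incomplete contracts: An economic theory of default rules. \emph{Yale Law Journal} 99.

\bibitem[Ball and Kattwinkel(2026)]{ball} Ball, I. and D. Kattwinkel (2026). Quota mechanisms: Finite-sample optimality and robustness.

\bibitem[Che and Hausch(1999)]{chehausch} Che, Y.-K. and D. Hausch (1999). Cooperative investments and the value of contracting. \emph{American Economic Review} 89.

\bibitem[Chen et~al.(2023)]{chen} Chen, Y.-C., R. Holden, T. Kunimoto, Y. Sun and T. Wilkening (2023). Getting dynamic implementation to work. \emph{Journal of Political Economy} 131.

\bibitem[Chung(1991)]{chung} Chung, T.-Y. (1991). Incomplete contracts, specific investments, and risk sharing. \emph{Review of Economic Studies} 58.

\bibitem[Edlin and Reichelstein(1996)]{edlin} Edlin, A. and S. Reichelstein (1996). Holdups, standard breach remedies, and optimal investment. \emph{American Economic Review} 86.

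\bibitem[Frankel(2016)]{frankel} Frankel, A. (2016). Delegating multiple decisions. \emph{American Economic Journal: Microeconomics} 8.

\bibitem[Gill and Levit(1995)]{gilllevit} Gill, R. and B. Levit (1995). Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.

\bibitem[Hart and Moore(1999)]{hartmoore} Hart, O. and J. Moore (1999). Foundations of incomplete contracts. \emph{Review of Economic Studies} 66.

\bibitem[Hitzig and Niswonger(2022)]{hn} Hitzig, Z. and B. Niswonger (2022). Optimal defaults, limited enforcement and the regulation of contracts. arXiv:2203.01233.

\bibitem[Holmstr\"om(1984)]{holmstrom} Holmstr\"om, B. (1984). On the theory of delegation. In \emph{Bayesian Models in Economic Theory}. North-Holland.

\bibitem[Jackson and Sonnenschein(2007)]{jacksonsonnenschein} Jackson, M. and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75.

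\bibitem[Kleiner(2022)]{kleiner} Kleiner, A. (2022). Optimal delegation in a multidimensional world. arXiv:2208.11835.

\bibitem[Maskin and Moore(1999)]{maskinmoore} Maskin, E. and J. Moore (1999). Implementation and renegotiation. \emph{Review of Economic Studies} 66.

\bibitem[Maskin and Tirole(1999)]{maskintirole} Maskin, E. and J. Tirole (1999). Unforeseen contingencies and incomplete contracts. \emph{Review of Economic Studies} 66.

\bibitem[Matsushima et~al.(2010)]{matsushima} Matsushima, H., K. Miyazaki and N. Yagi (2010). Role of linking mechanisms in multitask agency with hidden information. \emph{Journal of Economic Theory} 145.

\bibitem[Milgrom and Weber(1985)]{milgromweber} Milgrom, P. and R. Weber (1985). Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10.

\bibitem[Peski(2008)]{peski} Peski, M. (2008). Comparison of information structures in zero-sum games. \emph{Games and Economic Behavior} 62.

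\bibitem[Reiche(n.d.)]{reiche} Reiche, S. (n.d.). \emph{Contract Renegotiation under Asymmetric Information: On the Foundations of Incomplete Contracts}. PhD thesis, London School of Economics.

\bibitem[Rockafellar(1970)]{rockafellar} Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Segal(1999)]{segal} Segal, I. (1999). Complexity and renegotiation: A foundation for incomplete contracts. \emph{Review of Economic Studies} 66.

\bibitem[Segal and Whinston(2002)]{segalwhinston} Segal, I. and M. Whinston (2002). The Mirrlees approach to mechanism design with renegotiation (with applications to hold-up and risk sharing). \emph{Econometrica} 70.

\end{thebibliography}

\end{document}
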